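\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Cp}{C_{2,p}}
\newcommand{\G}{\mathbb G}
\newcommand{\CT}{\mathcal T}
\newcommand{\CB}{\mathcal B}
\newcommand{\lU}{\underline U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\note}[1]{\smallskip\noindent\textit{#1.}\hspace{2mm}}

\begin{document}
\title[Capacitary estimates for maximal solutions]
{A short proof of the capacitary estimates for maximal solutions of
$-\Delta u+u^q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcus and V\'eron proved that, for $q\ge N/(N-2)$, the maximal solution of
$-\Delta u+u^q=0$ in an open subset of $\RN$ is comparable to a Wiener series
of $C_{2,q'}$-capacities, and that it blows up at a boundary point exactly when
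the series diverges there. We give a short proof in which these two statements
are a single inequality, valid at every point of $\RN$. The upper bound comes
from one test function. The lower bound comes from an explicit subsolution and
one application of H\"older's inequality. We also recover the facts that the
maximal solution is almost large and $\sigma$-moderate.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns non-negative solutions of
\begin{equation}\label{eq}
 -\Delta u+u^q=0
\end{equation}
in $D=\RN\setminus F$, where $N\ge3$, $F\subsetneq\RN$ is closed and
$q\ge q_c:=N/(N-2)$. We write
\[
 p=q'=\frac q{q-1},\qquad \alpha=\frac2{q-1}=2p-2=\alpha q-2 .
\]
The condition $q\ge q_c$ is equivalent to $2p\le N$ and to $(N-2)q\ge N$.

Exhaust $D$ by bounded smooth open sets. By the estimates of Keller \cite{Ke}
and Osserman \cite{Os}, these sets carry solutions that blow up on the boundary
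and decrease to a solution $U_F$ in $D$, the \emph{maximal solution}. The
maximum principle gives
\begin{equation}\label{max}
 w\in C^2(D),\quad \Delta w\ge (w_+)^q\quad\Longrightarrow\quad w\le U_F .
\end{equation}
The size of $U_F$ is described by the Bessel capacity $\Cp$. For $x\in\RN$ and
$m\in\mathbb Z$ let
\begin{gather*}
 F_m(x)=\{y\in F:\,2^{-m-1}\le|y-x|\le2^{-m}\},\qquad
 F_m^*(x)=F\cap\overline B_{2^{-m}}(x),\\
 W_F(x)=\sum_{m\in\mathbb Z}2^{m\alpha}\Cp\big(2^mF_m(x)\big),\qquad
 W_F^*(x)=\sum_{m\in\mathbb Z}2^{m\alpha}\Cp\big(2^mF^*_m(x)\big).
\end{gather*}

Dhersin and Le Gall \cite{DL} found sharp estimates of $U_F$, and a Wiener test
for its blow-up, when $q=2$. Their method uses the Brownian snake. Labutin
\cite{La} characterized analytically the domains that admit a large solution,
by means of estimates which are sharp for $q>q_c$. The sharp estimate and the
pointwise criterion for all $q\ge q_c$ are due to Marcus and V\'eron. They were
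announced in \cite{MV07} and proved in \cite{MV}, by adapting the method
developed for boundary singularities in \cite{MV04}. Quasilinear and parabolic
variants were studied by Nguyen and V\'eron \cite{NV1,NV2}.

Our purpose is to give a simpler proof of the theorem of Marcus and V\'eron. Put
\[
 \lU_F(x)=\lim_{r\to0}\ \inf_{D\cap B_r(x)}U_F\qquad\forall x\in\RN
 \qquad(\inf\emptyset=\infty).
\]
This function is lower semicontinuous and equals $U_F$ in $D$. We prove the
following.

\medskip
\noindent\textbf{I.} \emph{There are positive constants $c,C$, depending only on
$N,q$, such that}
\begin{equation}\label{main}
 c\,W_F(x)\le\lU_F(x)\le C\,W_F(x)\qquad\forall x\in\RN .
\end{equation}
\emph{In particular $U_F\sim W_F$ in $D$ and, for $y\in\partial D$,}
\begin{equation}\label{wiener}
 \lim_{D\ni x\to y}U_F(x)=\infty\iff W_F(y)=\infty .
\end{equation}

\noindent\textbf{II.} \emph{$U_F$ is almost large: it blows up at every point of
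$\partial D$ outside a set of $\Cp$-capacity zero. It is also $\sigma$-moderate:
it is the increasing limit of solutions of $-\Delta u+u^q=\mu_n$ in $\RN$, where
the $\mu_n\in W^{-2,q}(\RN)$ are positive measures with compact support in $F$.}
\medskip

For compact $F$, these are the results I and II of \cite{MV} (Theorems 2.1, 3.2,
4.1, 4.3 and 4.5 there). Statement I, the main theorem, is proved in Sections 2
and 3. Statement II is deduced from it in Section 4. We do not treat the further
results of \cite{MV} on uniqueness and on finely open sets.

Several ingredients come from earlier work. Testing the equation with a power of
$1-\eta$, where $\eta$ is a capacitary function, goes back to Baras and Pierre
\cite{BP}. It is the basis of the upper estimates in \cite{La,MV}, and in
\cite{MV} it is combined with a superharmonic weight. For the lower estimate we
use the same sum $\mu$ of rescaled capacitary measures as \cite{MV}, and the same
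expression $\G[\mu]-\G[\G[\mu]^q]$, where $\G$ is the Newtonian potential. The
simplification lies in the following two points.

(a) In \cite{MV} the upper estimate is obtained one annulus at a time, using
Harnack's inequality, and the pieces are added up by subadditivity of maximal
solutions. The criterion \eqref{wiener} then needs a separate argument. We cut
off all the annuli at once, and take as weight a regularized fundamental
solution with pole at $x$. This bounds the averages of $U_F$ near $x$ directly,
whether or not $x\in F$.

(b) The longest step in \cite{MV} is the estimate of $\G[\G[\mu]^q]$. It is
split into three double sums, one of which requires a lemma from \cite{MV04} and
a Hardy type argument. We replace this by the pointwise inequality
\eqref{holder}, after which only one scale has to be considered. H\"older's
inequality with geometric weights is a familiar device, and it appears in
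\cite{MV} (for one of the three sums) and in \cite{NV1}. Here the weight depends
on the point and grows in both directions, so that no splitting is needed.

The proof of I uses only \eqref{max} and the textbook properties of $\Cp$
recalled below. It does not use the equation with measure data, and $q=q_c$
needs no special attention.

\medskip
\noindent\underline{Notation}
\begin{itemize}
\item $c,C$ are positive constants depending only on $N,q$, which may change
from line to line. $f\sim g$ means $cf\le g\le Cf$.
\item $B_r=B_r(0)$, $T=\{y:\,1/2\le|y|\le1\}$, and $|A|$ is the Lebesgue measure
of $A$.
\item $\G[\mu](y)=c_N\int|y-z|^{2-N}d\mu(z)$, so that $-\Delta\G[\mu]=\mu$.
\item $\CB_2$ is the Bessel kernel of order two. It decays exponentially, and
$\CB_2(y)\sim|y|^{2-N}$ for $|y|\le3$.
\item $\CT(F)$ is the set of positive measures with compact support in $F$ that
belong to $W^{-2,q}(\RN)$. The last condition is equivalent to
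$\G[\mu]\in L^q_{\rm loc}(\RN)$.
\end{itemize}

\section{Upper estimate of $U_F$}

The capacity $\Cp$ is monotone, countably subadditive and translation invariant.
It vanishes on points, because $2p\le N$ \cite[Ch.~2]{AH}. For a compact set
$K$, let $X_K$ be the set of $\xi\in C_c^\infty(\RN)$ such that $0\le\xi\le1$
and $\xi=1$ near $K$. Then (see \cite{AP} and \cite[\S3.3]{AH})
\begin{equation}\label{cap}
 \Cp(K)\sim\inf\big\{\|\xi\|^p_{W^{2,p}(\RN)}:\ \xi\in X_K\big\}.
\end{equation}
Since $2p\le N$, it follows that
\begin{equation}\label{dil}
 |K|\le C\,\Cp(K),\qquad \Cp(\lambda K)\le C\,\Cp(K)\quad\forall\lambda\in(0,2].
\end{equation}
We also recall the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
 \int|\nabla\xi|^{2p}\,dy\le C\int|D^2\xi|^p\,dy\qquad
 \forall\xi\in C_c^\infty(\RN),\ |\xi|\le1 .
\end{equation}

\begin{theorem}\label{t:up}
For every $x\in\RN$ we have $W_F^*(x)\sim W_F(x)$ and $\lU_F(x)\le C\,W_F^*(x)$.
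\end{theorem}

\begin{proof}
Take $x=0$ and omit it from the notation. The first assertion is known
(cf.\ \cite{MV04}) and is quickly checked. Clearly $W_F\le W_F^*$. As
$F_m^*\subset\{0\}\cup\bigcup_{n\ge m}F_n$, \eqref{dil} gives
$\Cp(2^mF_m^*)\le C\sum_{n\ge m}\Cp(2^nF_n)$. Multiplying by $2^{m\alpha}$ and
summing over $m$, we get $W_F^*\le CW_F$.

For the second assertion we may assume that $W_F^*<\infty$. Write $U=U_F$ and
fix an integer $k\ge1$.

\note{The test function}
Let
\[
 K_{-k}=T,\qquad K_m=2^mF_m\quad(|m|<k),\qquad K_k=2^kF_k^* .
\]
By \eqref{cap} and \eqref{GN} there are $\xi_m\in X_{K_m}$, $|m|\le k$, such that
\begin{equation}\label{xi}
 \int\big(\xi_m+|\nabla\xi_m|+|\nabla\xi_m|^2+|\Delta\xi_m|\big)^p\,dy
 \le C\big(\Cp(K_m)+4^{-k\alpha}\big).
\end{equation}
After multiplication by fixed cut-off functions, we may assume that $\xi_m$ is
supported in $\{1/4<|y|<2\}$ for $m<k$, and that $\xi_k$ is supported in $B_2$.
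Put
\[
 \eta(y)=\sum_{|m|\le k}\xi_m(2^my),\qquad
 \zeta=(1-\eta)_+^{2p}\ \text{ in }B_{2^k},\qquad \zeta=0\ \text{ elsewhere}.
\]
At each point, at most three terms of this sum are non-zero. We have $\eta\ge1$
near $\partial B_{2^k}$ and near $F\cap\overline B_{2^k}$. As $2p>2$, it follows
that $\zeta\in C_c^2(D)$. As $2p-2=2p/q$,
\[
 |\nabla\zeta|\le C\zeta^{1/q}|\nabla\eta|,\qquad
 |\Delta\zeta|\le C\zeta^{1/q}\big(|\Delta\eta|+|\nabla\eta|^2\big).
\]
Finally let $\rho=(4^{-k}+|y|^2)^{1/2}$ and $\varphi=\rho^{2-N}$, so that
\[
 -\Delta\varphi=N(N-2)\,4^{-k}\rho^{-N-2}>0,\qquad
 |\nabla\varphi|\le(N-2)\,\varphi/\rho .
\]

\note{The integral inequality}
Put $E=|\Delta\eta|+|\nabla\eta|^2+|\nabla\eta|/\rho$. We test \eqref{eq} with
$\varphi\zeta$ and use Young's inequality:
\begin{align*}
 \int_D U\zeta\,(-\Delta\varphi)+\int_D U^q\zeta\varphi
 &=\int_D U\big(\varphi\Delta\zeta+2\nabla\varphi\cdot\nabla\zeta\big)\\
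 &\le C\int_D U\zeta^{1/q}E\varphi
 \le\int_D U^q\zeta\varphi+C\int_{\RN} E^p\varphi .
\end{align*}
On the support of $\xi_m(2^m\cdot)$ we have $\rho\ge2^{-m-2}$. After the change
of variables $y\mapsto2^my$, the contribution of this function to
$\int E^p\varphi$ therefore carries the factor
$2^{2mp}\,2^{m(N-2)}\,2^{-mN}=2^{m\alpha}$. By the bounded overlap and
\eqref{xi},
\begin{equation}\label{avg}
 \int_D U\zeta\,(-\Delta\varphi)
 \le C\sum_{|m|\le k}2^{m\alpha}\big(\Cp(K_m)+4^{-k\alpha}\big)
 \le C\big(W_F^*+2^{-k\alpha}\big).
\end{equation}

\note{Conclusion}
In the ball $B=B_{2^{-k-1}}$ we have $-\Delta\varphi\ge c/|B|$ and
$\zeta\ge1-2p\,\eta=1-2p\,\xi_k(2^k\cdot)$. Since
$\Cp(K_k)\le2^{-k\alpha}W_F^*$, \eqref{xi} shows that $\|\xi_k\|_{L^p}\to0$ as
$k\to\infty$. Hence $\int_B\zeta\ge|B|/2$ for large $k$, and \eqref{avg} yields
\[
 \inf_{D\cap B}U\le C\big(W_F^*+2^{-k\alpha}\big).
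\]
Now let $k\to\infty$.
\end{proof}

\section{Lower estimate of $U_F$}

Every compact set $K$ carries a \emph{capacitary measure}, that is, a positive
measure $\nu$ such that \cite[Thm.~2.2.7]{AH}
\begin{equation}\label{nu}
 \nu(K)=\int(\CB_2*\nu)^q\,dy=\Cp(K).
\end{equation}
For $\mu\in\CT(F)$, the function $\G[\mu]^q$ is locally integrable, smooth
outside $\supp\mu$, and $O(|y|^{-N})$ at infinity. Therefore
\[
 w_\mu:=\G[\mu]-\G\big[\G[\mu]^q\big]
\]
is smooth outside $\supp\mu$, where it satisfies
$\Delta w_\mu=\G[\mu]^q\ge((w_\mu)_+)^q$. By \eqref{max},
\begin{equation}\label{sub}
 w_\mu\le U_F\quad\text{in }D .
\end{equation}

\begin{theorem}\label{t:low}
For every $x\in\RN$ and $k\in\mathbb N$ there is $\mu\in\CT(F)$ such that
$x\notin\supp\mu$ and
\begin{equation}\label{low}
 w_\mu(x)\ge c\,S_k,\qquad S_k:=\sum_{|m|\le k}2^{m\alpha}\Cp\big(2^mF_m(x)\big).
\end{equation}
Consequently $\lU_F(x)\ge c\,W_F(x)$.
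\end{theorem}

The proof rests on an estimate at a single scale, which leaves room for the
additional weight $\omega(y)=|y|^{1/2}+|y|^{-1/2}$.

\begin{lemma}\label{l:one}
If $\nu$ is the capacitary measure of a compact set $K\subset T$, then
\[
 \int_{\RN}\G[\nu]^q\,\omega\,|y|^{2-N}dy\le C\,\Cp(K).
\]
\end{lemma}

\begin{proof}
For $1/4\le|y|\le2$, the factor $\omega|y|^{2-N}$ is bounded and
$\G[\nu]\le C\,\CB_2*\nu$, so \eqref{nu} applies. For all other $y$ we have
$\G[\nu](y)\le C\nu(K)(1+|y|)^{2-N}$. The function
$(1+|y|)^{(2-N)q}\,\omega\,|y|^{2-N}$ is integrable, because $(N-2)q\ge N>5/2$.
Finally, $\nu(K)^q\le\Cp(T)^{q-1}\Cp(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Take $x=0$. For $|m|\le k$ let $\nu_m$ be the capacitary measure of
$2^mF_m\subset T$. The measure $\mu_m(A)=2^{m(2p-N)}\nu_m(2^mA)$ belongs to
$\CT(F_m)$, and its potential is
\[
 h_m(y)=2^{m\alpha}\,\G[\nu_m](2^my).
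\]
Let $h=\sum_{|m|\le k}h_m$. Since $\nu_m$ is supported in $\overline B_1$,
\begin{equation}\label{h0}
 h(0)\ge c_NS_k .
\end{equation}
For $y\ne0$, the sum $\sum_{m\in\mathbb Z}\omega(2^my)^{-1/(q-1)}$ is dominated
by two geometric series, and so is at most $C$. By H\"older's inequality,
\begin{equation}\label{holder}
 h(y)^q\le C\sum_{|m|\le k}\omega(2^my)\,h_m(y)^q .
\end{equation}
Integrate against $|y|^{2-N}$ and rescale each term. Since $\alpha q-2=\alpha$,
Lemma \ref{l:one} gives
\begin{equation}\label{hq}
 \G[h^q](0)\le C\sum_{|m|\le k}2^{m(\alpha q-2)}
 \int\G[\nu_m]^q\,\omega\,|y|^{2-N}dy\le CS_k .
\end{equation}
Thus $\mu=t\sum_{|m|\le k}\mu_m$ satisfies $w_\mu(0)\ge(c_Nt-Ct^q)S_k$. A small
$t=t(N,q)>0$ gives \eqref{low}.

As $w_\mu$ is continuous at $0$, \eqref{sub} implies
$\lU_F(0)\ge w_\mu(0)\ge cS_k$. Now let $k\to\infty$.
\end{proof}

Theorems \ref{t:up} and \ref{t:low} give \eqref{main}. At a point $x\in D$ this
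reads $U_F(x)\sim W_F(x)$, and at a point of $\partial D$ it contains
\eqref{wiener}. The proof of I is complete.

\section{Further properties of $U_F$}

Statement II involves the equation with measure data, for which we need the
following result of Baras and Pierre \cite{BP}. We denote by $\G_\Omega$ the
Green operator of $\Omega$.

\begin{proposition}
Let $\mu\in\CT(\RN)$ and let $\Omega\supset\supp\mu$ be a bounded smooth domain.
There is a unique non-negative $u=u_{\mu,\Omega}\in L^q(\Omega)$ such that
$u+\G_\Omega[u^q]=\G_\Omega[\mu]$. It increases with $\mu$ and with $\Omega$.
\end{proposition}

Put $u_\mu=\lim_{R\to\infty}u_{\mu,B_R}$. By monotone convergence,
$u_\mu+\G[u_\mu^q]=\G[\mu]$. Hence $-\Delta u_\mu+u_\mu^q=\mu$ in $\RN$ and, if
$\mu\in\CT(F)$,
\begin{equation}\label{umu}
 w_\mu\le u_\mu\le\min\big(\G[\mu],U_F\big)\quad\text{in }D .
\end{equation}

\note{Remark}
In \cite[Thm.~3.2]{MV} the lower estimate is stated for $u_{\mu,\Omega}(x)$, with
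$F\subset B_a$, $B_{6a}\subset\Omega$ and $x\in B_{2a}\setminus F$. Our proof
gives this form as well. Comparison with the ball $B_{4a}(x)\subset\Omega$ shows
that the Green function of $\Omega$ at $(x,z)$ is at least
$\frac14c_N|x-z|^{2-N}$ for $z\in F$. Therefore, by \eqref{h0} and \eqref{hq},
$u_{\mu,\Omega}(x)\ge(\frac14c_Nt-Ct^q)S_k$. Moreover $S_k=W_F(x)$ for large $k$.

\subsection{\normalfont\it Blow-up outside a set of capacity zero}

In \cite{MV} the next result is derived from the Kellogg property of nonlinear
potential theory. It also follows directly from \eqref{main}, by the nearest
point argument used for the classical boundedness principle.

\begin{theorem}\label{t:ae}
The set $Z=\{y\in F:\,\lU_F(y)<\infty\}$ has $\Cp$-capacity zero. Thus $U_F$ is
almost large.
\end{theorem}

\begin{proof}
It suffices to show that, for each $n$, the compact set
$K=\{y\in F\cap\overline B_n:\,\lU_F(y)\le n\}$ has capacity zero. We may assume
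that $K\neq\emptyset$. By \eqref{main} and Theorem \ref{t:up},
$W_K^*\le W_F^*\le Cn$ on $K$. By \eqref{dil}, $2^{mN}|K_m^*(y)|\to0$ as
$m\to\infty$ for every $y\in K$. So $K$ has no density point, and $|K|=0$.

Given $x\notin K$, let $y$ be a point of $K$ nearest to $x$. Then
$K_m^*(x)\subset K_{m-1}^*(y)$ for all $m$. By Theorem \ref{t:up} and
\eqref{dil},
\[
 U_K(x)\le CW_K^*(x)\le CW_K^*(y)\le Cn .
\]
Let $\nu$ be the capacitary measure of $K$. Then $0\le u_{t\nu}\le Cn$ a.e.\ in
$\RN$, for all $t>0$. Hence the distributions
$t\nu=-\Delta u_{t\nu}+u_{t\nu}^q$ remain bounded as $t\to\infty$. This forces
$\Cp(K)=\nu(K)=0$.
\end{proof}

\subsection{\normalfont\it Approximation by solutions with measure data}

We use the convexity argument of Marcus and V\'eron \cite{MV98}, as in
\cite[Thm.~4.1]{MV}, and supply the details of the comparison on which it relies.

\begin{theorem}
$U_F=\sup\{u_\mu:\,\mu\in\CT(F)\}$ in $D$, and $U_F$ is $\sigma$-moderate.
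\end{theorem}

\begin{proof}
Write $U=U_F$ and let $V$ be the supremum. The solutions $u_\mu$ are dominated by
$U$, hence equicontinuous in $D$, and $u_{\mu+\mu'}\ge\max(u_\mu,u_{\mu'})$.
Using a countable dense subset of $D$, we obtain an increasing sequence
$\{\mu_n\}\subset\CT(F)$ such that $u_{\mu_n}\uparrow V$. Thus $V$ is a
$\sigma$-moderate solution, and it remains to show that $U\le V$.

By \eqref{umu}, \eqref{low} and Theorem \ref{t:up}, $V\ge2\lambda U$ for some
$\lambda>0$. Put
\[
 v=(1+\lambda)V-\lambda U\ge\lambda U .
\]
By convexity, $(1+\lambda)V^q\le v^q+\lambda U^q$, that is, $\Delta v\le v^q$. We
claim that $u_\mu\le v$ for every $\mu\in\CT(F)$. This gives $V\le v$, which is
the inequality $U\le V$.

Let $t=2/\lambda$ and $f=t^{q-1}\G[\mu]^q$. By \eqref{umu},
$U/t\ge w_{t\mu}/t=\G[\mu]-\G[f]\ge u_\mu-\G[f]$. Hence
\begin{equation}\label{gap}
 u_\mu-v\le\G[f]-\tfrac\lambda2\,U\quad\text{in }D .
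\end{equation}
Since $\Cp(Z)=0$, there is a non-negative $f_0\in L^p(\RN)$ such that
$\CB_2*f_0=\infty$ on $Z$ \cite[Prop.~2.3.7]{AH}. The divergence is due to the
singularity of the kernel, so the superharmonic function $P=\G[e^{-|y|}f_0]$ is
also infinite on $Z$. It is finite a.e. Put
\[
 s_n=\G[(f-n)_+]+P/n,\qquad M_n=\sup\G[\min(f,n)].
\]
Then $s_n\to0$ a.e., and $M_n<\infty$ because $f=O(|y|^{-N})$ at infinity. By
\eqref{gap},
\[
 u_\mu-v-s_n\le M_n-P/n-\tfrac\lambda2\,U .
\]
The right-hand side tends to $-\infty$ at every point of $\partial D$, since
$P\to\infty$ at points of $Z$ and $U\to\infty$ at the others. Also,
$u_\mu\le\G[\mu]\to0$ at infinity.

Now $\Delta(u_\mu-v)\ge u_\mu^q-v^q>0$ wherever $u_\mu>v$. Therefore
$(u_\mu-v)_+-s_n$ is subharmonic in $D$, and we have just seen that its upper
limit is non-positive on $\partial D$ and at infinity. By the maximum principle,
$(u_\mu-v)_+\le s_n$. Letting $n\to\infty$ proves the claim.
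\end{proof}

\end{document}
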